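\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,tikz}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\fug}{\mathit{fug}}
\newcommand{\word}{\mathit{word}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem 1T}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\tikzset{pb/.style={very thick,blue},pc/.style={very thick,red,densely dotted}}
\newcommand\pts{\coordinate (NW) at (-.25,.433);\coordinate (NE) at (.25,.433);
  \coordinate (SW) at (-.25,-.433);\coordinate (SE) at (.25,-.433);
  \coordinate (O) at (0,0);}
\newcommand\pipe[3]{\draw[#1] (#2) .. controls (O) .. (#3);}
\newcommand\stub[2]{\draw[#1] (#2) -- (O);}
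\newcommand\rhomb[1]{\begin{tikzpicture}[baseline=-3pt,scale=.9]\pts
  \draw (0,.866)--(.5,0)--(0,-.866)--(-.5,0)--cycle;#1\end{tikzpicture}}
\newcommand\halfrhomb[1]{\begin{tikzpicture}[baseline=-3pt,scale=.9]\pts
  \draw (0,.866)--(-.5,0)--(0,-.866);\draw[dashed] (0,.866)--(0,-.866);
  #1\end{tikzpicture}}
\newcommand\tri[2]{\begin{tikzpicture}[baseline=3pt,scale=1.1]\pts
  \draw (0,.866)--(.5,0)--(-.5,0)--cycle;
  \node[below] at (O) {$\scriptstyle #1$};#2\end{tikzpicture}}

\title[Restricting Schubert classes using divided differences]
{Restricting Schubert classes to\\ symplectic Grassmannians using divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halacheva, Knutson and Zinn-Justin showed, by methods of quantum integrability,
that self-dual puzzles compute the restriction of a Schubert class from
$Gr(k,2n)$ to the symplectic Grassmannian $SpGr(k,2n)$. We give a direct proof,
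in equivariant cohomology and for all $k\le n$. To each partially filled puzzle
we attach a divided difference of a product of one-variable polynomials.
Placing a puzzle piece then amounts to an identity involving at most two linear
factors. No Yang--Baxter, reflection or fusion equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-dual puzzles}\label{ssec:puzzles}

The puzzles of Knutson and Tao \cite{KT} compute products of Schubert classes on
Grassmannians. A \textbf{puzzle} is a tiling of an equilateral triangle by pieces
whose edge labels match. The pieces are the unit triangles labeled $(0,0,0)$,
$(1,1,1)$ or, clockwise, $(1,0,10)$, in any rotation, and the
\textbf{equivariant piece}, a vertical rhombus with $0$ on its NW and SE edges
and $1$ on the other two. We allow the label $10$ on the South side of a puzzle.

The mirror image of a puzzle in its vertical axis becomes a puzzle again once
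the labels $0$ and $1$ are interchanged. A puzzle fixed by this operation is
\textbf{self-dual}. Halacheva, Knutson and Zinn-Justin \cite{HKZJ} discovered
that such puzzles solve a branching problem, treated earlier in ordinary
cohomology by Pragacz (for $k=n$) and by Co\c skun; see \cite[\S1]{HKZJ}.

\subsection{Restriction from $Gr(k,2n)$}

Let $k\le n$, and let $\iota: SpGr(k,2n)\hookrightarrow Gr(k,2n)$ be the inclusion
of the isotropic $k$-planes of a symplectic $\C^{2n}$. Throughout, $\la$ denotes
a string with $k$ $0$s and $2n-k$ $1$s, and $\nu$ a string of length $n$ in the
alphabet $0<10<1$ with exactly $n-k$ $10$s. These strings index the Schubert
classes $S_\la$ on $Gr(k,2n)$ and $S_\nu$ on $SpGr(k,2n)$, as recalled in
\S\ref{sec:setup}. Boundary labels are read from left to right.

\begin{thm}[{\cite[Theorems 1A and 1B]{HKZJ}}]\label{thm:ordinary}
In $H^*(SpGr(k,2n))$ we have $\iota^*(S_\la)=\sum_\nu N_\la^\nu S_\nu$, where
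$N_\la^\nu$ counts the self-dual puzzles whose Northwest side is $\la$, whose
South side begins with $\nu$, and which have no equivariant piece off the axis.
\end{thm}

The main theorem of \cite{HKZJ} is the torus-equivariant version, in which each
mirror pair of equivariant pieces is allowed and contributes a factor
$y_i\pm y_j$. It is stated as Theorem 1T in \S\ref{sec:proof}, and it is the
version we prove.

\subsection{Puzzles as a rewriting procedure}

We write $\iota^*(S_\la)$ as a ``word'' in letters $b_{ij}$ and $c_{ij}$, where
$(i,j)$ is a position in the puzzle. A word stands for an explicit polynomial in
Chern roots. Words obey a few rewriting rules, whose terms are the puzzle
pieces, so that a puzzle records one term of the full expansion. The words left
at the end are the classes $S_\nu$, up to one common factor.

\begin{eg}
For $n=k=2$ and $\la=0101$, the rules of Lemma \ref{lem:rules} give
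\[
\iota^*(S_{0101})=b_{12}b_{14}=b_{12}c_{13}
=\frac{b_{12}(c_{12}+c_{23})}{y_1+y_2}
=\frac{b_{12}c_{12}}{y_1+y_2}
=\frac{c_{11}b_{22}}{y_1^2-y_2^2},
\]
and the last expression is our formula for $S_{0,1}$.
\end{eg}

The only earlier proof we know of is that of \cite{HKZJ}, which follows
\cite{KZJ}. It moves a wiring diagram across the puzzle, drawing on a list of
eight matrix identities: four Yang--Baxter equations, an exchange of trivalent
vertices, two reflection equations and $K$-fusion. It also needs a
wiring-diagram form of the AJS/Billey localization formula. These ingredients
are stated there without proof. Here the work of the matrix identities is done by
\begin{gather}
(z-u)+(v-z)=v-u,\label{eq:one}\\
(z_1-u)(v-z_2)-(z_2-u)(v-z_1)=(v-u)(z_1-z_2),\label{eq:two}\\
(z-u)-(-z-u)=2z.\label{eq:three}
\end{gather}
Besides the basics of equivariant cohomology, we quote only two classical facts
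about divided differences, \eqref{eq:left} and \eqref{eq:nil} below. No theorem
about puzzles is used.

Several ideas are borrowed. Drawing puzzles with two colours of lines goes back
to \cite{ZJ}, and our rhombi are a two-colour form of the pipe puzzle tiles of
\cite{FGX}; both papers argue by the Yang--Baxter equation.\footnote{Pipes that
bounce off a wall also occur in \cite{HW}, for a different problem: the classes
of $Sp_{2n}$-orbit closures in the flag variety.} Attaching a class to each
partially filled puzzle is the strategy of the geometric proofs
\cite{Vakil,Knutson} in type $A$. The shape of our polynomials was suggested by
the weight functions of the nested Bethe ansatz (see \cite{RTV}). What appears to
be new is Definition \ref{def:word}, in which divided differences of type
$C_{2n-k}$ account for both the crossings and the wall.

\section{The Grassmannians and their cohomology rings}\label{sec:setup}

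Give $\C^{2n}$ a symplectic form that pairs $e_r$ with $e_{2n+1-r}$. The diagonal
torus $T$ of $Sp_{2n}$ acts on $e_1,\dots,e_{2n}$ with weights
\[
(t_1,\dots,t_{2n})=(y_1,\dots,y_n,-y_n,\dots,-y_1),
\]
and $H_T^*(pt)=\Z[y]:=\Z[y_1,\dots,y_n]$. The string $\la$ indexes the $k$-plane
spanned by the $e_r$ with $\la_r=0$. The string $\nu$ indexes the isotropic
$k$-plane spanned by the $e_r$ with $\nu_r=0$ and the $e_{2n+1-r}$ with $\nu_r=1$.
The Schubert varieties $X_\la$, $X_\nu$ are the closures of the orbits of these
points under the lower triangular Borel subgroup $B_-$ of $GL_{2n}$, $Sp_{2n}$
respectively, and $S_\la$, $S_\nu$ are their equivariant classes. The ring
$H_T^*(SpGr(k,2n))$ is free over $\Z[y]$ on the $S_\nu$, so nonzero elements of
$\Z[y]$ can be cancelled in it. A class is determined by its restrictions to the
fixed points.

Put
\[
m:=2n-k .
\]
A symmetric polynomial in $z_1,\dots,z_m$ over $\Z[y]$ defines a class on either
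Grassmannian, by taking the $z_j$ to be the equivariant Chern roots of the
quotient bundle $\C^{2n}/L$. At a fixed point $L$, the $z_j$ become the weights
$t_s$ with $e_s\notin L$.

The simple roots of $Sp_{2n}$ are $\alpha_i=y_i-y_{i+1}$ for $i<n$, and
$\alpha_n=2y_n$. For $i<n$ the reflection $s_i$ exchanges $y_i$ with $y_{i+1}$,
and $\nu_i$ with $\nu_{i+1}$. The reflection $s_n$ negates $y_n$, and exchanges
$0$ with $1$ in the last place of $\nu$. The Weyl group acts on
$H_T^*(SpGr(k,2n))$ by left translation. It fixes the Chern classes of
$Sp_{2n}$-equivariant bundles, so on our polynomials it acts on the $y$ variables
alone. Call $i$ a \textbf{descent} of $\nu$ if $i<n$ and $\nu_i>\nu_{i+1}$, or if
$i=n$ and $\nu_n=1$. This is the condition $s_i\nu<\nu$ in Bruhat order. The left
divided difference recurrence (see e.g.\ \cite{Tymoczko,MNS}) says
that\footnote{To check the sign, let $P_i\supset B_-$ be the minimal parabolic. The
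map $P_i\times^{B_-}X_\nu\to X_{s_i\nu}$ is birational, and sends the fibres over
the two fixed points $0,\infty$ of $P_i/B_-\cong\mathbb P^1$ to $X_\nu$ and
$s_iX_\nu$. Now use $[0]-[\infty]=\alpha_i$.}
\begin{equation}\label{eq:left}
S_\nu-s_iS_\nu=\alpha_i\,S_{s_i\nu}\qquad\text{if $i$ is a descent of $\nu$.}
\end{equation}
The same holds on $Gr(k,2n)$ for the diagonal torus of $GL_{2n}$, where the $t_s$
are independent, $\alpha_i=t_i-t_{i+1}$, and a descent is an $i$ with
$\la_i>\la_{i+1}$.

The strings
\[
\la^\circ:=1^m0^k,\qquad \nu^\circ:=1^k(10)^{n-k}
\]
both index the $B_-$-fixed point $L^\circ=\langle e_{m+1},\dots,e_{2n}\rangle$. Every
$\la$ is reached from $\la^\circ$, and every $\nu$ from $\nu^\circ$, by successive
reflections at descents.

\section{Half-puzzles and their word calculus}\label{sec:calculus}

\subsection{Pipes}\label{ssec:pipes}

Cut a triangle of size $2n$ into vertical rhombi and $2n$ unit triangles along
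the South side. Let \textbf{cell} $(i,j)$ be the tile at the apex of the
subtriangle standing on the South edges $i,\dots,j$. We keep only the half to the
left of the axis, which consists of the cells with $1\le i\le j\le 2n+1-i$. Such a
cell is a triangle if $i=j$, a half-rhombus if $i+j=2n+1$, and a rhombus
otherwise. Whenever these edges exist,
\begin{center}
the SW edge of $(i,j)$ is the NE edge of $(i,j-1)$,\\
the SE edge of $(i,j)$ is the NW edge of $(i+1,j)$.
\end{center}
A \textbf{half-puzzle} $\bP$ is the left half of a self-dual puzzle, and determines
it. Its \textbf{fugacity} is
\[
\fug(\bP):=\prod (t_i-t_j),
\]
the product over the rhombi $(i,j)$ holding an equivariant piece. Half-rhombi
contribute no factor.

We redraw the labels as pipes of two colours, $b$ (solid) and $c$ (dotted),
according to the direction of the edge:
\[
\begin{array}{c|ccc}
\text{edge}&0&1&10\\\hline
\diagup&\text{no pipe}&b&c\\
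\diagdown&c&\text{no pipe}&b\\
\text{horizontal}&c&b&b\text{ and }c
\end{array}
\]
The five upward triangles become
\[
\tri{1}{\stub{pb}{NW}}\qquad\tri{1}{\stub{pb}{NE}}\qquad
\tri{0}{\stub{pc}{NW}}\qquad\tri{0}{\stub{pc}{NE}}\qquad
\tri{10}{\stub{pb}{NW}\stub{pc}{NE}}
\]
and the downward triangles are their half-turns. The equivariant piece has no
pipes. So the possible rhombi are
\[
\rhomb{}\qquad
\rhomb{\pipe{pb}{NW}{SW}}\;\rhomb{\pipe{pb}{NW}{SE}}\;
\rhomb{\pipe{pb}{NE}{SW}}\;\rhomb{\pipe{pb}{NE}{SE}}\quad
\rhomb{\pipe{pc}{NW}{SW}}\;\rhomb{\pipe{pc}{NW}{SE}}\;
\rhomb{\pipe{pc}{NE}{SW}}\;\rhomb{\pipe{pc}{NE}{SE}}\qquad
\rhomb{\pipe{pb}{NW}{SE}\pipe{pc}{NE}{SW}}
\]
That is, a rhombus is empty, or it has one pipe, which enters by either upper
edge and leaves by either lower edge, or it has two pipes, which enter as $bc$
and leave as $cb$. Only the first and last are self-dual. Hence a half-rhombus is
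empty or turns a $b$ into a $c$:
\[
\halfrhomb{}\qquad\qquad\halfrhomb{\stub{pb}{NW}\stub{pc}{SW}}
\]
These three lists are the nonzero entries of the matrices $U$, $R_{RG}$, $K_R$ of
\cite[\S3]{HKZJ}, and $\fug$ is the fugacity defined there.

\subsection{Words}

Let $W$ be the group of signed permutations of $z_1,\dots,z_m$. Its simple roots
are $\beta_p=z_p-z_{p+1}$ for $p<m$, and $\beta_m=2z_m$. Write $r_p$ for the simple
reflections and $\partial_p=\beta_p^{-1}(1-r_p)$ for the divided differences. These
act on the $z$ variables alone. By \cite{BGG,Demazure}, the product $\partial_w$ of
the $\partial_p$ along a reduced expression for $w\in W$ depends only on $w$, and
\begin{equation}\label{eq:nil}
\partial_w\partial_p=
\begin{cases}
\partial_{wr_p}&\text{if $wr_p$ is longer than $w$, i.e.\ $w\beta_p$ is a positive root,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For a sequence of colours $\pi\in\{b,c\}^m$, let $C_\pi$ be the set of $w\in W$ such
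that $wz_p$ has a minus sign exactly when $\pi_p=c$. This is a coset
$\mathfrak S_mw$ of the symmetric group. Let $w_\pi$ be its longest element, and put
$\partial_\pi:=\partial_{w_\pi}$. The operator $\partial_{b\cdots b}$ antisymmetrizes and
divides by $\prod_{p<q}(z_p-z_q)$. It is a left factor of every $\partial_\pi$, so
every $\partial_\pi$ takes values in symmetric polynomials.

We claim that
\begin{equation}\label{eq:colour}
\partial_{\cdots bc\cdots}\,\partial_p=\partial_{\cdots cb\cdots},\qquad
\partial_{\cdots b}\,\partial_m=\partial_{\cdots c},\qquad
\partial_\pi\partial_p=0\text{ in all other cases,}
\end{equation}
where the pair $bc$ stands in places $p,p+1$. Indeed, in the first two cases
$w\beta_p$ is positive for every $w\in C_\pi$. Right multiplication by $r_p$ then
raises all lengths in $C_\pi$ by one, so it takes $w_\pi$ to the longest element of
the new coset. If $\pi_p\pi_{p+1}=cb$, or if $p=m$ and $\pi_m=c$, then $w_\pi\beta_p$
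is negative. If $\pi_p=\pi_{p+1}$, then $w_\pi r_p$ lies in $C_\pi$ and so is shorter
than $w_\pi$. In each case \eqref{eq:nil} gives the claim.

\begin{defn}\label{def:word}
For colours $x_1,\dots,x_m$ and polynomials $g_1,\dots,g_m\in\Z[y][z]$, the
\textbf{word} with letters $x_p(g_p)$ is the symmetric polynomial
\[
x_1(g_1)\,x_2(g_2)\cdots x_m(g_m):=
\partial_{x_1x_2\cdots x_m}\big(g_1(z_1)\,g_2(z_2)\cdots g_m(z_m)\big).
\]
For a cell $(i,j)$ and a colour $x$, put
\[
f_{ij}(z):=(-1)^{i-1}\prod_{s<i}(z-t_s)\prod_{s>j}(z-t_s),
\qquad x_{ij}:=x(f_{ij}).
\]
\end{defn}

A word is $\Z[y]$-linear in each $g_p$. An equation between expressions with fewer
than $m$ letters means that it holds whatever common letters are put before and
after them.

\begin{lem}\label{lem:rules}
Words obey the following rules.
\begin{enumerate}[i),leftmargin=0.35in]
\item Exclusion. For any $g$, we have $b(g)b(g)=c(g)c(g)=c(g)b(g)=0$. Hence adjacent
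letters of the same colour anticommute.
\item Rhombi. If $(i,j)$ is a rhombus and $x$ is a colour, then
\[
(t_i-t_j)\,x_{ij}=x_{i,j-1}+x_{i+1,j},\qquad
(t_i-t_j)\,b_{ij}c_{ij}=c_{i,j-1}b_{i+1,j}.
\]
\item Half-rhombi. If $i+j=2n+1$, then in the last place of a word
\[
b_{ij}=c_{i,j-1},\qquad c_{ij}=0.
\]
\item Triangles. A word in the letters $b_{11},c_{11},\dots,b_{nn},c_{nn}$ that, for
some $r$, uses neither $b_{rr}$ nor $c_{rr}$, is zero in $H_T^*(SpGr(k,2n))$.
\end{enumerate}
\end{lem}

\begin{proof}
If $F$ is invariant under $r_p$ then $F=\partial_p(z_pF)$, so $\partial_\pi F=0$
whenever $\partial_\pi\partial_p=0$. By \eqref{eq:colour} this gives the vanishing in
i), and anticommutation follows by polarization. It also gives $c_{ij}=0$ in iii),
because there $f_{ij}=\pm\prod_{s<i}(z^2-y_s^2)$ is even.

Next, put $u=t_j$ and $v=t_i$, so that
\[
f_{i,j-1}=(z-u)f_{ij},\qquad f_{i+1,j}=(v-z)f_{ij}.
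\]
The first rule in ii) is \eqref{eq:one}. By \eqref{eq:two},
\[
\partial_p\big(f_{i,j-1}(z_p)f_{i+1,j}(z_{p+1})\big)=(v-u)f_{ij}(z_p)f_{ij}(z_{p+1}),
\]
which gives the second, since
$\partial_{\cdots cb\cdots}=\partial_{\cdots bc\cdots}\partial_p$. When $f_{ij}$ is even,
\eqref{eq:three} shows that $\partial_mf_{i,j-1}(z_m)=f_{ij}(z_m)$. This gives the rest
of iii), since $\partial_{\cdots c}=\partial_{\cdots b}\partial_m$.

In iv), $z^2-y_r^2$ divides the polynomial of every letter. The $W$-invariant factor
$\prod_p(z_p^2-y_r^2)$ therefore comes out of $\partial_\pi$. It vanishes at every
fixed point $L$ of $SpGr(k,2n)$, because an isotropic $L$ cannot contain both $e_r$
and $e_{2n+1-r}$.
\end{proof}

\section{Schubert classes as words}\label{sec:classes}

The word along the Northwest side is the usual factorial Schur formula. We
include the proof, which also fixes the signs.

\begin{prop}\label{prop:NW}
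If the $1$s of $\la$ are in places $p_1<\dots<p_m$, then
$S_\la=b_{1p_1}\cdots b_{1p_m}$.
\end{prop}

\begin{proof}
We work with independent $t_1,\dots,t_{2n}$ and specialize afterwards. For $p\le m$,
the quotient $f_{1p}/f_{1m}$ is monic of degree $m-p$. By the Vandermonde determinant,
\[
b_{11}\cdots b_{1m}=\prod_{p\le m}f_{1m}(z_p)=\prod_{p\le m<s}(z_p-t_s).
\]
This is the Euler class of $\operatorname{Hom}(L^\circ,\C^{2n}/L)$, whose tautological
section vanishes only at $L^\circ$, and transversally. So it equals $S_{\la^\circ}$.
Now $f_{1p}-s_pf_{1p}=(t_p-t_{p+1})f_{1,p+1}$, while $s_p$ fixes $f_{1q}$ for $q\ne p$.
The words thus satisfy the same recurrence \eqref{eq:left} as the $S_\la$.
\end{proof}

Along the South side, let $\Theta_\nu$ be the word obtained from $\nu$ by replacing each
$\nu_r$ as follows:
\[
1\mapsto b_{rr},\qquad 10\mapsto b_{rr}c_{rr},\qquad 0\mapsto c_{rr}.
\]
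Put
\[
\Delta:=\prod_{\text{rhombi }(i,j)}(t_i-t_j)=\prod_{i<j\le n}(y_i^2-y_j^2).
\]
We will see in \S\ref{sec:proof} that $\Theta_\nu=\Delta S_\nu$. Since $s_i\Delta=-\Delta$
for $i<n$ and $s_n\Delta=\Delta$, the next proposition says that the $\Theta_\nu$ obey
the recurrence which \eqref{eq:left} imposes on the $\Delta S_\nu$.

\begin{prop}\label{prop:S}
Let $i$ be a descent of $\nu$. Then in $H_T^*(SpGr(k,2n))$,
\[
\alpha_i\,\Theta_{s_i\nu}=
\begin{cases}
\Theta_\nu+s_i\Theta_\nu&\text{if }i<n,\\
\Theta_\nu-s_n\Theta_\nu&\text{if }i=n.
\end{cases}
\]
\end{prop}

\begin{proof}
The $s_i$ commute with the $\partial_\pi$, so they act on a word letter by letter. We have
\[
f_{rr}=\frac{(-1)^{r-1}}{z-y_r}\prod_{s\le n}(z^2-y_s^2).
\]

Let $i<n$, and abbreviate $b_{ii},c_{ii},b_{i+1,i+1},c_{i+1,i+1}$ to $b,c,b',c'$. Then
$s_i$ exchanges $b\leftrightarrow-b'$ and $c\leftrightarrow-c'$, and fixes the other letters
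of $\Theta_\nu$. Lemma \ref{lem:rules}ii) for the rhombus $(i,i+1)$ gives
\[
(b+b')(c+c')=\alpha_i^2\,b_{i,i+1}c_{i,i+1}=\alpha_i\,cb'.
\]
There are three possibilities for $(\nu_i,\nu_{i+1})$. Using Lemma \ref{lem:rules}i), the
affected letters of $\Theta_\nu+s_i\Theta_\nu$ are
\begin{alignat*}{2}
(1,10):&\qquad& bb'c'-b'bc&=b\,(b+b')(c+c')=\alpha_i\,bcb',\\
(10,0):&& bcc'-b'c'c&=(b+b')(c+c')\,c'=\alpha_i\,cb'c',\\
(1,0):&& bc'+b'c&=(b+b')(c+c')-bc-b'c'=\alpha_i\,cb'.
\end{alignat*}
In the last line, the words containing $bc$ and $b'c'$ miss the indices $i+1$ and $i$
respectively, so they vanish by Lemma \ref{lem:rules}iv). Each right side is
$\alpha_i\Theta_{s_i\nu}$.

If $i=n$, then $\Theta_\nu$ ends in $b_{nn}$, and $s_n$ fixes its other letters. We have
$f_{nn}-s_nf_{nn}=2y_nf_{n,n+1}$, and $b_{n,n+1}=c_{nn}$ by Lemma \ref{lem:rules}iii).
\end{proof}

\section{Proof of Theorem \ref{thm:ordinary}}\label{sec:proof}

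Write $Z_\la^\nu$ for the sum of $\fug(\bP)$ over the half-puzzles $\bP$ with Northwest side
$\la$ and South side $\nu$. Setting all $y_i=0$ turns $Z_\la^\nu$ into $N_\la^\nu$, so
Theorem \ref{thm:ordinary} follows from its equivariant version.

\begin{mainthm}[{\cite[Theorem 1C]{HKZJ}}]
For all $k\le n$ and all $\la$, we have in $H_T^*(SpGr(k,2n))$
\[
\iota^*(S_\la)=\sum_\nu Z_\la^\nu\,S_\nu .
\]
\end{mainthm}

We first expand $\iota^*(S_\la)$ in the words $\Theta_\nu$. Applying this expansion to the
class of a point then identifies $\Theta_{\nu^\circ}$, and the recurrence identifies the
other $\Theta_\nu$.

\begin{prop}\label{prop:sweep}
In $H_T^*(SpGr(k,2n))$ we have $\Delta\,\iota^*(S_\la)=\sum_\nu Z_\la^\nu\,\Theta_\nu$.
\end{prop}

\begin{proof}
Put $\la$ on the Northwest side. Fill the rhombi and half-rhombi one at a time, in order
of increasing $i$ and, for fixed $i$, of decreasing $j$. At each stage, the upper boundary
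of the unfilled region is a path from the Southwest corner to the axis, which we call the
\textbf{front}. The upper edges of the next cell are consecutive on the front. If that cell
is a half-rhombus, its one upper edge is the last edge of the front.

Exactly $m$ pipes cross the front of a partial filling $\bP$. Read them from left to right,
writing $x_{ij}$ for a pipe of colour $x$ about to enter cell $(i,j)$, and call the result
$\word(\bP)$. We claim that at each stage
\begin{equation}\label{eq:sweep}
\iota^*(S_\la)\prod_{\text{filled rhombi }(i,j)}(t_i-t_j)
=\sum_{\text{partial fillings }\bP}\fug(\bP)\,\word(\bP).
\end{equation}
At the start, this is Proposition \ref{prop:NW}.

Suppose the next cell is a rhombus $(i,j)$. Multiply \eqref{eq:sweep} by $t_i-t_j$, and
consider one term $\bP$.
\begin{itemize}[leftmargin=0.25in]
\item If no pipe enters the cell, it must be left empty. The word is unchanged, and the
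fugacity absorbs the factor $t_i-t_j$.
\item If one pipe enters, the two terms of $(t_i-t_j)x_{ij}=x_{i,j-1}+x_{i+1,j}$ are its two
ways of leaving.
\item If two pipes enter as $bc$, the rule $(t_i-t_j)b_{ij}c_{ij}=c_{i,j-1}b_{i+1,j}$ is their
crossing.
\item If two pipes enter in any other way, no piece fits, and the word is zero by Lemma
\ref{lem:rules}i).
\end{itemize}
Suppose instead that the next cell is a half-rhombus. If no pipe enters, nothing changes.
Otherwise Lemma \ref{lem:rules}iii) applies: an entering $b$ leaves as $c$, while for an
entering $c$ no piece fits and the word is zero. This proves \eqref{eq:sweep}.

At the end only the $n$ triangles are unfilled, and the left side of \eqref{eq:sweep} is
$\Delta\,\iota^*(S_\la)$. By Lemma \ref{lem:rules}i) and iv), $\word(\bP)=0$ unless every
triangle receives $b$, $c$ or $bc$. This is exactly the condition for $\bP$ to extend to a
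half-puzzle, and the extension is unique. As there are $2n-k$ pipes, its South side $\nu$
has $n-k$ $10$s, and $\word(\bP)=\Theta_\nu$.
\end{proof}

\begin{lem}\label{lem:point}
$\Theta_{\nu^\circ}=\Delta\,S_{\nu^\circ}$.
\end{lem}

\begin{proof}
We show that there is exactly one half-puzzle with Northwest side $\la^\circ$. Suppose that
the NW edges of the cells $(i,j)$ carry $b$ for $j\le m$ and no pipe for $j>m$, as they do
when $i=1$.

If $i\le k$, the cells with $j>m$, which include the half-rhombus, are empty. In each
remaining rhombus the $b$ must leave by the SE edge, since otherwise two $b$s would enter
the next cell. The triangle has South label $1$. If $i>k$, all the NW edges carry $b$. The
half-rhombus emits a $c$, which crosses a $b$ in every rhombus, and the triangle has South
label $10$. In both cases the filling is forced, and our supposition holds for $i+1$.

The resulting half-puzzle has South side $\nu^\circ$. Its empty rhombi are those with
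$m<j\le 2n-i$, so its fugacity is $E:=\prod_{i<l\le k}(y_i+y_l)$. By Proposition
\ref{prop:sweep},
\[
\Delta\,\iota^*(S_{\la^\circ})=E\,\Theta_{\nu^\circ}.
\]
On the other hand, $S_{\la^\circ}$ and $S_{\nu^\circ}$ are the classes of the point $L^\circ$ in
the two Grassmannians. The symplectic form, viewed as a section of $\Lambda^2L^*$, cuts out
$SpGr(k,2n)$ transversally. So the normal space at $L^\circ$ is $\Lambda^2(L^\circ)^*$, the
product of whose weights is $E$. Hence $\iota^*(S_{\la^\circ})=E\,S_{\nu^\circ}$, and we cancel $E$.
\end{proof}

\begin{proof}[Proof of Theorem 1T]
The classes $\Theta_\nu$ and $\Delta S_\nu$ agree at $\nu^\circ$ by Lemma \ref{lem:point}. They
satisfy the same recurrence along descents, by Proposition \ref{prop:S} and \eqref{eq:left}.
So they agree for all $\nu$. Substitute this in Proposition \ref{prop:sweep} and cancel $\Delta$.
\end{proof}

\end{document}
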